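\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newtheorem{problem}{Open Problem}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Determinantal criteria for interpolation percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach to each point $x$ of a countable set an independent homogeneous Poisson process $\Y_x\subset\R$. We determine when a space of functions a.s.\ contains some $f$ with $f(x)\in\Y_x$ for every $x$. For an arbitrary reproducing kernel Hilbert space the answer is an integral test on the principal minors of the kernel. For an arbitrary subspace of $L^p$, $1<p<\infty$, e.g.\ a Sobolev space, it is the existence of a Gaussian measure whose covariance has large minors. As consequences we solve Zerner's problem on real analytic interpolation and find the critical order of differentiability in every dimension. The main step removes the logarithmic factor from the Kahn--Kalai bound for these problems.
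\end{abstract}
\maketitle

\section{Introduction}
A number of percolation problems ask for a regular curve or surface inside a random set. In Lipschitz percolation \cite{DDGHS10} one looks for a Lipschitz graph consisting of open sites. In \cite{ADHT05} one counts how many points of a random sample lie on one smooth curve. In \emph{interpolation percolation}, introduced by Zerner \cite{Ze11}, a graph has to meet a random subset of each of countably many vertical lines, and these lines may be dense.

Zerner characterized the existence of bounded, of continuous, and of bounded increasing interpolating functions. In these three cases it suffices to visit the lines in a suitable order and to take a nearest admissible point on each of them, and the fine geometry of the set of lines plays no role. For smoother functions both features are lost. The results of \cite{Ze11} on Lipschitz and real analytic functions are confined to lines which do not accumulate. General sets of lines, differentiable functions and higher dimensions were left open, see \cite[Open Problems 4 and 5]{Ze11}.

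Here we give necessary and sufficient conditions which hold for all sets of lines, all intensities, and a large class of function spaces. Let $\T$ be a set, e.g.\ $\T=\R^d$, and let $\X\subseteq\T$ be countable. On a complete probability space let $(\Y_x)_{x\in\X}$ be independent homogeneous Poisson processes on $\R$ with intensities $\la_x>0$, and put
\[\I:=\{f:\T\to\R\mid f(x)\in\Y_x\mbox{ for all }x\in\X\}.\]
By a \emph{function space} we mean a separable Banach space $B$ of real functions on $\T$ on which all point evaluations are continuous. The cost of interpolation in $B$ is
\[D:=\inf\{\|f\|_B:\ f\in B\cap\I\}\in[0,\infty].\]
For finite $I\subseteq\X$ and a kernel $K$ on $\T$ we write $\la_I:=\prod_{x\in I}\la_x$ and $K_I:=(K(x,y))_{x,y\in I}$. Empty products and determinants equal 1.

\begin{theorem}\label{hil}{\rm\bf (Hilbert spaces)}
Let $B$ be a Hilbert function space with reproducing kernel $K$, and set
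\[\Delta(t):=\sup_{I\subseteq\X\ {\rm finite}}\ \log\frac{1}{t^{|I|}\,\la_I^2\,\det K_I}\ \in[0,\infty]\qquad(t>0).\]
Then $B\cap\I$ is a.s.\ non-empty if $\int_0^\infty\Delta(t)\,dt<\infty$, and a.s.\ empty otherwise. Moreover, there is a universal constant $C$ such that
\begin{equation}\label{two}
\frac1{2\pi e}\int_0^\infty\Delta(t)\,dt\ \le\ E[D^2]\ \le\ C\int_0^\infty\Delta(t)\,dt.
\end{equation}
\end{theorem}

\begin{ex}\label{first}
(a) Let $B$ consist of the functions on $[0,\infty)$ with $f(0)=0$ and finite energy $\int (f')^2$. Then $K(x,y)=x\wedge y$, and for $I=\{x_1<\ldots<x_k\}$ we have $\det K_I=x_1(x_2-x_1)\cdots(x_k-x_{k-1})$. If $\X=\N$ and $(\la_n)$ is increasing then $\Delta(t)=\sum_n\log_+(1/(t\la_n^2))$, and the criterion becomes $\sum_n\la_n^{-2}<\infty$.

(b) Let $\T=\X=\{1,2\}$, $\la_1=\la_2=1$ and $\|f\|^2=a^{-2}f(1)^2+a^2(f(2)-f(1))^2$, where $a\ge1$. Then $\Delta(t)=2\log_+(1/t)$, so $E[D^2]$ is bounded in $a$. Taking the point nearest to 0 on one line, and then the best point on the other, gives a norm of order $a$. So already for two lines the values have to be chosen jointly.
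\end{ex}

Section 2 deals with the events
\[\begin{array}{rcll}
\Ev_B&:=&\{B\cap\I\ne\emptyset\}&\mbox{(Theorems \ref{hil} and \ref{lp}),}\\[1mm]
\Ev_{\rm an}&:=&\{\I\mbox{ contains a real analytic function}\}&\mbox{(Theorem \ref{ana}),}\\[1mm]
\Ev_s&:=&\{\I\mbox{ contains a function of class }C^s\}&\mbox{(Theorem \ref{smooth}).}
\end{array}\]
Theorem \ref{lp} covers every function space which embeds in some $L^p$, $1<p<\infty$. It says that $\Ev_B$ occurs if and only if $B$ carries a Gaussian measure whose covariance $K$ satisfies $\la_I^2\det K_I\ge1$ for all $I$. This fails for $p=1$ and for $p=\infty$. Theorem \ref{ana} says that for $\T=\R$ the event $\Ev_{\rm an}$ occurs if and only if on each bounded part of $\X$ the weighted Vandermonde products $\la_I\prod_{x<y}|x-y|$ are at least $e^{-O(|I|^2)}$. This answers the analytic half of \cite[Open Problem 4]{Ze11}. Theorem \ref{smooth} determines $P[\Ev_s]$ for every bounded $\X\subset\R^d$ and every $s$ other than one critical value.

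\begin{rem}\label{log}{\bf (No logarithm)}
The core of Theorem \ref{hil} is the following special case. Let $|\X|=n$, let all intensities be 1, and let all principal minors of $K$ be at least 1. Then $D=O(\sqrt n)$. In other words, the product set $\prod_x\Y_x$ meets a certain ellipsoid as soon as first moments for the coordinate projections suggest that it should. General threshold theorems of Kahn--Kalai type \cite{FKNP21}, \cite{PP24} lose a factor $\log n$ in such statements. For a cube in place of the ellipsoid this loss is real, because some $\Y_x$ has a gap of length of order $\log n$ around 0. An exact criterion for infinite $\X$ requires a bound which loses nothing as $n\to\infty$.
\end{rem}

\begin{rem}{\bf (Method)}
We add the coordinates of a Gaussian vector to the Poisson processes, one point per line, so that a cheap solution exists. Then we get rid of the added points by alternating two steps. \emph{Sprinkling} new Poisson points makes three quarters of the added points superfluous. The intensity needed for this is inversely proportional to the standard deviation of the Gaussian vector. \emph{Smoothing}, i.e.\ translating the whole configuration at random, increases this standard deviation. It does not change the law of the Poisson processes, and therefore costs little once few added points remain. In this way both the intensities and the costs become summable over the rounds.
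\end{rem}

\begin{rem}{\bf (Related work)}
(a) (Thresholds) The sprinkling step is a Poisson version of the minimal fragment argument of Park and Pham \cite{PP24}, which builds on \cite{ALWZ21} and \cite{FKNP21}. Kahn, Narayanan and Park \cite{KNP21} avoided the logarithm in a situation where small sets are better spread than large ones. We have no such hypothesis, and the smoothing step takes its place. Its proof is in the spirit of the heat flow argument of Otto and Villani \cite{OV00}.

(b) (Lattices) Regev and Stephens-Davidowitz \cite{RS24} showed that a lattice of determinant 1 whose sublattices all have determinant at least 1 has covering radius $O(\sqrt n)$, assuming the slicing conjecture, which was later proved in \cite{KL25}. The statement in Remark \ref{log} is a counterpart for random product sets, which have no group structure. Our passage from it to (\ref{two}) imitates their use of the canonical filtration.

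(c) (Information theory) Conditions on all subsets of coordinates also appear in the multivariate covering lemma, see \cite{LYV19}. There the usual regime is a fixed number of large codebooks, whereas here the number of lines is unbounded.

(d) (Banach spaces) The proof of Theorem \ref{lp} uses $K$-convexity and a constrained variant of the $\ell$-position. For both notions see \cite{Pi89}.
\end{rem}

\section{Criteria, proofs, and open problems}
Throughout, $g$ is a standard Gaussian vector, $|\cdot|$ is the Euclidean norm, and $[n]:=\{1,\ldots,n\}$. Constants $C_p$ depend only on $p$ and may change from line to line. We begin with two elementary facts.

\begin{lemma}\label{fm}
Let $I\subseteq\X$ be finite. A Borel set $A\subseteq\R^I$ meets $\prod_{x\in I}\Y_x$ with probability at most $\la_I\vol(A)$. Every square integrable random vector $Z$ which a.s.\ lies in $\prod_{x\in I}\Y_x$ has differential entropy $h(Z)\ge-\log\la_I$ and satisfies
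\begin{equation}\label{maxent}
\la_I^2\det E[ZZ^{\top}]\ge(2\pi e)^{-|I|}.
\end{equation}
\end{lemma}
\begin{proof}
The expected number of points of the product in $A$ is $\la_I\vol(A)$. Hence $Z$ has a density bounded by $\la_I$, which gives the bound on $h(Z)$. Inequality (\ref{maxent}) follows since centered Gaussian vectors maximize the entropy for given second moments.
\end{proof}

For finite $J\subseteq\X$ let $D_J$ be defined like $D$, but with the constraints $f(x)\in\Y_x$ imposed only for $x\in J$. It is a countable infimum of random variables.

\begin{lemma}\label{01}
Let $B$ be reflexive. Then $D=\sup_JD_J$ and
\begin{equation}\label{tail}
P[D>mt]\le P[D>t]^m\qquad(m\in\N,\ t>0).
\end{equation}
Consequently, either $D=\infty$ a.s.\ or $E[D]<\infty$. Moreover, $E[D^p]\le C_pE[D]^p$ for all $p\ge1$.
\end{lemma}
\begin{proof}
Clearly $D_J\le D$. If $\sup_JD_J<\infty$, take almost optimal functions for finite sets $J_n\uparrow\X$. A subsequence converges weakly, hence pointwise. Its limit has norm at most $\sup_JD_J$ and lies in $\I$ because each $\Y_x$ is closed.

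Next take $m$ independent copies $(\Y^k_x)_x$ of the model. The family $(m\bigcup_k\Y_x^k)_x$ is another copy. If $f$ interpolates one of the $m$ copies then $mf$ interpolates the new one. This proves (\ref{tail}). The remaining claims follow from (\ref{tail}) and Markov's inequality.
\end{proof}

If the evaluations at the points of some finite $J$ are linearly dependent on $B$, then $D=\infty$ a.s.\ by Lemma \ref{fm}. In this case the determinants indexed by $J$ in Theorems \ref{hil} and \ref{lp} vanish, and both theorems hold trivially. We exclude this case from now on.

We shall use the following description of the problem for $n$ lines. Let $v=(v_1,\ldots,v_n)$ be a basis of $\R^n$ and let $\|\cdot\|$ be a norm on $\R^n$, with dual norm $\|\cdot\|_*$. Denote by $\Gamma(I)$ the Gram determinant of $(v_i)_{i\in I}$. We call $v$ \emph{admissible} if
\[\Gamma(I)\ge1\qquad\mbox{for all }I\subseteq[n].\]
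A \emph{configuration} is a locally finite set $W\subset[n]\times\R$. Its sections are denoted by $W_i\subset\R$. Put
\[\rho(W):=\inf\{\|z\|:\ \ip{v_i}{z}\in W_i\mbox{ for all }i\in[n]\}.\]
Let $Y^\la$ be a configuration whose sections are independent Poisson processes of intensity $\la$. Note that Lemma \ref{01} applies to $\rho(Y^1)$. Finally define
\[w(a):=\sup\big\{E\|b\|:\ b=E[g\mid\mathcal G],\ E|b|^2\le a\big\}\qquad(a\ge0),\]
where $\mathcal G$ ranges over all $\si$-fields on all probability spaces carrying $g$. The function $w$ is increasing, and $w(a)=E\|g\|$ for $a\ge n$.

\begin{theorem}\label{core}{\rm\bf (Arbitrary norms)}
For every admissible $v$, every norm and every $p\ge1$,
\begin{equation}\label{sum}
E\left[\rho(Y^1)^p\right]^{1/p}\le C_p\sum_{k\ge0}(k+1)^2\,w\big(9(k+1)4^{-k}n\big).
\end{equation}
\end{theorem}

The proof rests on two lemmas. Fix an admissible $v$, a norm and some $M>0$, and set $F:=\rho\wedge M$. For $z\in\R^n$ and $R\subseteq[n]$ write
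\[W+z:=\{(i,y+\ip{v_i}{z}):\ (i,y)\in W\},\qquad z[R]:=\{(i,\ip{v_i}{z}):\ i\in R\}.\]
Then $F$ decreases when points are added, and
\begin{equation}\label{lip}
|F(W+z)-F(W)|\le\|z\|.
\end{equation}
For $r\in\{0,\ldots,n\}$, $\la\ge0$ and $s>0$ let $Z:=sg$ be independent of $Y^\la$, and put
\[\Psi(r,\la,s):=E\Big[\min_{|R|\le r}F\big(Y^\la\cup Z[R]\big)\Big].\]
Admissibility enters only through the fact that the density $p_J$ of $(\ip{v_i}{Z})_{i\in J}$ satisfies
\begin{equation}\label{spread}
p_J\le s^{-|J|}\qquad(J\subseteq[n]).
\end{equation}
We identify $y\in\R^J$ with the configuration $\{(i,y_i):i\in J\}$. The multivariate Mecke equation \cite[Theorem 4.4]{LP17} then gives, for measurable $\ph\ge0$,
\begin{equation}\label{mecke}
E\Big[\sum_{y\in\prod_{i\in J}Y^\la_i}\ph(Y^\la,y)\Big]=\la^{|J|}\int_{\R^J}E\left[\ph(Y^\la\cup y,y)\right]dy.
\end{equation}

\begin{lemma}\label{spr}{\rm\bf (Sprinkling)}
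Let $L:=2^{20}$ and $r\ge1$. Then
\[\Psi\big(\lfloor r/4\rfloor,\la+L/s,s\big)\le\Psi(r,\la,s)+16^{-r}M.\]
\end{lemma}
\begin{proof}
Let $Y=Y^\la$, let $Y'$ be a copy of $Y^{L/s}$ independent of $(Y,Z)$, and condition on $Y$. For a configuration $U$ let
\[m(U):=\min\{F(Y\cup S):\ S\subseteq U,\ |S|\le r\}.\]
Only the finitely many points $(i,y)\in U$ with $|y|\le M\|v_i\|_*$ matter here. So the minimum is attained, and we can choose a minimizer $S(U)$ as a measurable function of $Y$ and $U$.

Let $c:=\min_{|R|\le r}F(Y\cup Z[R])$. Among the sets $J\subseteq[n]$ with $m(Y'\cup Z[J])\le c$, of which $[n]$ is one, choose a set $J^*$ of least cardinality. Then
\[Z[J^*]\subseteq S\big(Y'\cup Z[J^*]\big),\]
since otherwise an index could be removed from $J^*$. By (\ref{spread}) and (\ref{mecke}),
\begin{align*}
P\big[|J^*|>r/4\big]&\le\sum_{|J|>r/4}s^{-|J|}\int_{\R^J}P\big[y\subseteq S(Y'\cup y)\big]\,dy\\
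&\le E\Big[\sum_{T\subseteq S(Y'),\ |T|>r/4}L^{-|T|}\Big]\ \le\ 2^rL^{-r/4}\ =\ 16^{-r}.
\end{align*}
By monotonicity $F(Y\cup Y'\cup Z[J^*])\le c$. We use this bound if $|J^*|\le r/4$, and the bound $F\le M$ otherwise.
\end{proof}

\begin{lemma}\label{smo}{\rm\bf (Smoothing)}
Let $r\ge1$, $\la s\ge1$ and $s'\ge s$. Then
\[\Psi(r,\la,s')\le\Psi(r,\la,s)+s'\,w\big(6r\log(en/r)\big).\]
\end{lemma}
\begin{proof}
Let $Y=Y^\la$ and let $Q$ be its law. Choose a minimizer $R=R(Y,Z)$ in the definition of $\Psi(r,\la,s)$ and set $W:=Y\cup Z[R]$.

We first compare the law of $W$ with $Q$. For deterministic $J$, equation (\ref{mecke}) shows that the law of $Y\cup Z[J]$ has the $Q$-density
\[u_J(U):=\la^{-|J|}\sum_{y\in\prod_{i\in J}U_i}p_J(y).\]
Hence $\int u_J^2\,dQ=E[u_J(Y\cup Z[J])]$. Split the sum defining $u_J(Y\cup Z[J])$ according to the set $I\subseteq J$ of lines on which $y$ uses the added point, and integrate out the other coordinates. With (\ref{spread}) this gives
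\[\int u_J^2\,dQ=\sum_{I\subseteq J}\la^{-|I|}E\left[p_I\big((\ip{v_i}{Z})_{i\in I}\big)\right]\le\Big(1+\frac1{\la s}\Big)^{|J|}\le2^{|J|}.\]
By a union bound over the values of $R$, the law of $W$ has a $Q$-density $u\le\sum_{|J|\le r}u_J$. There are at most $(en/r)^r$ summands. Therefore
\begin{equation}\label{l2}
\log\|u\|_{L^2(Q)}\le r\log(en/r)+\tfrac r2\log2\le\tfrac32\,r\log(en/r).
\end{equation}

Now let $g'$ be a standard Gaussian vector independent of $(Y,Z)$. We show that a translate of $W$ reveals little about the translation. Fix $\tau>0$ and write $b_\tau:=E[g'\mid W+\tau g']=\beta(W+\tau g')$, where $\beta$ is a measurable $\R^n$-valued function. Put
\[\zeta(U,z):=\ip{\beta(U+\tau z)}{z}-\tfrac12|\beta(U+\tau z)|^2.\]
By stationarity $Y+\tau g'$ is independent of $g'$, so $E[e^{\zeta(Y,g')}]=1$. On the other hand, $E[\zeta(W,g')]=\frac12E|b_\tau|^2$. The inequalities of Jensen and Cauchy--Schwarz yield
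\[\exp\big(\tfrac14E|b_\tau|^2\big)\le E\big[e^{\zeta(W,g')/2}\big]=E\big[u(Y)e^{\zeta(Y,g')/2}\big]\le\|u\|_{L^2(Q)}.\]
Together with (\ref{l2}) we obtain
\begin{equation}\label{score}
E|b_\tau|^2\le6r\log(en/r)\qquad\mbox{for all }\tau>0.
\end{equation}

For a configuration $U$ let $\nabla F(U)$ be the gradient of $z\mapsto F(U+z)$ at 0 if this function is differentiable at 0, and let it be 0 otherwise. By (\ref{lip}), $\|\nabla F\|_*\le1$. Let $\si:=(s'^2-s^2)^{1/2}$. By the theorems of Rademacher and Fubini,
\begin{align*}
E[F(W+\si g')]-E[F(W)]&=\int_0^\si E\ip{\nabla F(W+\tau g')}{g'}\,d\tau\\
&=\int_0^\si E\ip{\nabla F(W+\tau g')}{b_\tau}\,d\tau\ \le\ \int_0^\si E\|b_\tau\|\,d\tau.
\end{align*}
Due to (\ref{score}) this is at most $s'w(6r\log(en/r))$. Finally,
\[W+\si g'=(Y+\si g')\cup(Z+\si g')[R].\]
Given $(Z,g')$, the configuration $Y+\si g'$ has law $Q$. It is thus independent of $Z+\si g'$, which is distributed like $s'g$. Since $|R|\le r$ we get $\Psi(r,\la,s')\le E[F(W+\si g')]$, while $E[F(W)]=\Psi(r,\la,s)$.
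\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Denote the series in (\ref{sum}) by $\Sigma$, assume that it is finite, and take $M:=3\Sigma$. Put
\[r_k:=\lfloor4^{-k}n\rfloor,\qquad s_k:=(k+1)^2,\qquad \ell_k:=\sum_{j=0}^{k-1}L/s_j\le2L,\]
and $\Psi_k:=\Psi(r_k,\ell_k,s_k)$. Taking $R=[n]$ shows that $\Psi_0\le E\|g\|=w(9n)$. As long as $r_k\ge1$, Lemma \ref{spr} followed by Lemma \ref{smo} gives
\[\Psi_{k+1}\le\Psi_k+16^{-r_k}M+s_{k+1}\,w\big(6r_{k+1}\log(en/r_{k+1})\big).\]
Lemma \ref{smo} applies because $\ell_{k+1}s_k\ge L$. If $r_{k+1}=0$ then the last term is omitted, since $\Psi(0,\la,s)=E[F(Y^\la)]$ does not depend on $s$.

The function $r\log(en/r)$ increases on $(0,n]$, so $6r_k\log(en/r_k)\le9(k+1)4^{-k}n$. Moreover, the positive $r_k$ are distinct integers. Summing until $r_k$ vanishes we find
\[E\left[\rho(Y^{2L})\wedge M\right]\le\Sigma+M/15=2M/5.\]
Thus $P[\rho(Y^{2L})>M]\le2/5$. Since $\rho(Y^1)$ has the law of $2L\rho(Y^{2L})$, the claim follows from (\ref{tail}).
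\end{proof}

A probability measure $\mu$ on the unit sphere of $\R^n$ is called \emph{isotropic} if $\int\ip{\theta}{z}^2\,d\mu(\theta)=|z|^2/n$ for all $z$.

\begin{prop}\label{iso}
Let $v$ be admissible, $p\ge2$, $\mu$ isotropic and $\|z\|^p:=\int|\ip{\theta}{z}|^p\,d\mu(\theta)$. Then $E[\rho(Y^1)^p]\le C_p$. In particular, for the Euclidean norm, $E[\rho(Y^1)^2]\le C_2n$.
\end{prop}
\begin{proof}
Let $b=E[g\mid\mathcal G]$ with $E|b|^2\le\eps n$. For unit vectors $\theta$, Jensen's inequality gives $E|\ip{\theta}{b}|^{2p-2}\le C_p$. By Cauchy--Schwarz,
\[E\|b\|^p\le\Big(\int E\ip{\theta}{b}^2d\mu\Big)^{1/2}\Big(\int E|\ip{\theta}{b}|^{2p-2}d\mu\Big)^{1/2}\le C_p\sqrt\eps.\]
Hence $w(\eps n)\le C_p\eps^{1/(2p)}$, and the series in (\ref{sum}) is bounded independently of $n$.
\end{proof}

We shall reduce the general case to Proposition \ref{iso} by treating the lines in blocks. Let $v$ be any basis, let $V_I$ be the span of $(v_i)_{i\in I}$, and let
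\begin{equation}\label{chain}
\emptyset=I_0\subsetneq I_1\subsetneq\ldots\subsetneq I_m=[n].
\end{equation}
Let $N_j$ be the orthogonal complement of $V_{I_{j-1}}$ in $V_{I_j}$, let $n_j:=\dim N_j$, and let $\Pi_j$ be the orthogonal projection onto $N_j$. The vectors $\Pi_jv_i$, $i\in I_j\setminus I_{j-1}$, form a basis $v^{(j)}$ of $N_j$. Its Gram determinants are
\begin{equation}\label{schur}
\Gamma(I\cup I_{j-1})/\Gamma(I_{j-1})\qquad(I\subseteq I_j\setminus I_{j-1}).
\end{equation}

\begin{lemma}\label{block}
Equip each $N_j$ with a norm. Then there are independent symmetric random vectors $z_j\in N_j$ whose sum $z$ satisfies $\ip{v_i}{z}\in Y^1_i$ for all $i\in[n]$, and such that the norm of $z_j$ has the law of $\rho(Y^1)$ for the basis $v^{(j)}$ of the normed space $N_j$.
\end{lemma}
\begin{proof}
Given $z_1,\ldots,z_{j-1}$, choose $z_j\in N_j$ of minimal norm subject to
\[\ip{\Pi_jv_i}{z_j}\in Y_i^1-\ip{v_i}{z_1+\ldots+z_{j-1}}\qquad(i\in I_j\setminus I_{j-1}),\]
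breaking ties uniformly at random. The sets on the right are independent Poisson processes of intensity 1, independent of the earlier choices, and their joint law is invariant under reflection. The later summands are orthogonal to $V_{I_j}$, so they do not affect these constraints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hil}]
By Lemma \ref{01} and monotone convergence it suffices to prove (\ref{two}) for $\X=[n]$. We may replace $B$ by the span of the vectors $v_x:=\la_xK(\cdot,x)$, which we identify with $\R^n$. Since $\ip{v_x}{f}=\la_xf(x)$ and $\la_x\Y_x$ has intensity 1, we have $D=\rho(Y^1)$ for the Euclidean norm. Also $\Gamma(I)=\la_I^2\det K_I$.

For the upper bound we build a chain (\ref{chain}) recursively. Choose $I_j\supsetneq I_{j-1}$ so as to maximize
\[t_j:=\big(\Gamma(I_{j-1})/\Gamma(I_j)\big)^{1/|I_j\setminus I_{j-1}|}.\]
By (\ref{schur}) the basis $\sqrt{t_j}\,v^{(j)}$ is admissible. Lemma \ref{block} and Proposition \ref{iso} therefore give $E[D^2]\le C_2\sum_jn_jt_j$. The set $I_{j+1}$ was a candidate in step $j$, where its value was a weighted geometric mean of $t_j$ and $t_{j+1}$. Hence $t_j\ge t_{j+1}$. Given $t$, insert into the definition of $\Delta(t)$ the largest $I_j$ with $t_j>t$, or $\emptyset$ if there is none. This shows
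\[\Delta(t)\ge\sum_jn_j\log_+(t_j/t).\]
The integral of the right hand side over $(0,\infty)$ is $\sum_jn_jt_j$.

For the lower bound let $z$ be a minimizer for $\rho(Y^1)$, and let $\si_1\ge\ldots\ge\si_n$ be the eigenvalues of $E[zz^\top]$. The determinant of $(E[\ip{v_i}{z}\ip{v_j}{z}])_{i,j\in I}$ equals $\Gamma(I)$ times the determinant of the compression of $E[zz^\top]$ to $V_I$. By (\ref{maxent}) and eigenvalue interlacing,
\[(2\pi e)^{-|I|}\le\Gamma(I)\,\si_1\cdots\si_{|I|}.\]
Consequently $\Delta(t)\le\sum_k\log_+(2\pi e\si_k/t)$. The integral of this sum is $2\pi e\sum_k\si_k=2\pi eE[D^2]$.
\end{proof}

We now leave the Hilbertian setting. The next result applies for instance to the Sobolev spaces $W^{s,p}(\R^d)$ with $sp>d$.

\begin{theorem}\label{lp}{\rm\bf (Subspaces of $L^p$)}
Let $1<p<\infty$ and let the function space $B$ be isomorphic to a closed subspace of an $L^p$ space. If there is a centered Gaussian random element $G$ of $B$ such that
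\begin{equation}\label{gauss}
\la_I^2\det\big(E[G(x)G(y)]\big)_{x,y\in I}\ge1\qquad\mbox{for all finite }I\subseteq\X,
\end{equation}
then $P[\Ev_B]=1$. If there is none then $P[\Ev_B]=0$. If the embedding is isometric then
\[C_p^{-1}E[D]\le\inf\{E\|G\|_B:\ G\mbox{ satisfies {\rm(\ref{gauss})}}\}\le C_pE[D].\]
\end{theorem}

For the proof we need a good choice of the chain (\ref{chain}). If $A$ is an invertible matrix then replacing $v$ by $(A^\top v_i)_i$ and $\|\cdot\|$ by $\|A\cdot\|$ leaves $\rho$ unchanged. Fix $q\ge2$. The matrices $A$ for which $(A^\top v_i)_i$ is admissible are invertible and form a non-empty closed set. On this set the continuous coercive function $E\|Ag\|^q$ attains its minimum. We call the pair $(v,\|\cdot\|)$ \emph{$q$-optimal} if the identity is a minimizer. Every pair can thus be made $q$-optimal. If $v$ was admissible to begin with then doing so does not increase $E\|g\|^q$.

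Let $P_I$ be the orthogonal projection onto $V_I$.

\begin{lemma}\label{opt}
Let $(v,\|\cdot\|)$ be $q$-optimal and let $\xi$ be the gradient of $\|\cdot\|^q$ at $g$, which exists a.s. Then there are a chain {\rm(\ref{chain})} with $\Gamma(I_j)=1$ for all $j$ and numbers $c_j>0$ such that
\[\Theta:=E[\xi g^\top]=\sum_{j=1}^mc_jP_{I_j}.\]
\end{lemma}
\begin{proof}
The matrix $\Theta$ is the gradient of $A\mapsto E\|Ag\|^q$ at the identity. It is symmetric because this function is constant on the orthogonal group. It is also positive definite. Indeed, fix a unit vector $e$ and condition on the component $g^\perp$ of $g$ orthogonal to $e$. The function $\ph(a):=\|g^\perp+ae\|^q$ is convex and not affine. Therefore $\ip{\xi}{e}=\ph'(\ip ge)$ and $\ip ge$ have positive conditional covariance.

Call $I$ \emph{tight} if $\Gamma(I)=1$. For symmetric $S$, the logarithm of the Gram determinant of $(v_i+\eps Sv_i)_{i\in I}$ has derivative $2\tr(P_IS)$ at $\eps=0$. Suppose that $\tr(P_IS)\ge0$ for all tight $I$, and let $\delta>0$. Then ${\rm Id}+\eps(S+\delta\,{\rm Id})$ preserves admissibility for small $\eps>0$. By optimality, and letting $\delta\to0$, we get $\tr(\Theta S)\ge0$. Farkas' lemma now gives
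\begin{equation}\label{farkas}
\Theta=\sum_{I\ne\emptyset\ {\rm tight}}c_IP_I\qquad\mbox{with }c_I\ge0.
\end{equation}

Let $I$ and $J$ be tight. Fischer's inequality, applied in the orthogonal complement of $V_{I\cap J}$, says that $\Gamma(I\cup J)\Gamma(I\cap J)\le\Gamma(I)\Gamma(J)$. Equality holds only if the orthogonal complements of $V_{I\cap J}$ in $V_I$ and in $V_J$ are orthogonal to each other. Admissibility forces equality. Hence $I\cup J$ and $I\cap J$ are tight, and
\[P_I+P_J=P_{I\cup J}+P_{I\cap J}.\]
The representations (\ref{farkas}) form a compact set, since $\sum c_I|I|=\tr\Theta$. Take one which maximizes $\sum c_I|I|^2$. Its support is a chain, since otherwise we could increase this sum by moving weight from two incomparable sets to their union and intersection. The largest set of the chain is $[n]$ because $\Theta$ is invertible.
\end{proof}

\begin{prop}\label{up}
Let $v$ be admissible, let $1\le p<\infty$, and let $\mu$ be a measure on $\R^n$ with $\int|\theta|^p\,d\mu<\infty$. Then
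\[E\Big[\inf\Big\{\int|\ip\theta z|^p\,d\mu(\theta):\ \ip{v_i}z\in Y^1_i\mbox{ for all }i\Big\}\Big]\le C_p\int|\theta|^p\,d\mu(\theta).\]
\end{prop}
\begin{proof}
First let $p\ge2$. After adding an arbitrarily small measure to $\mu$ we may assume that $\|z\|^p:=\int|\ip\theta z|^p\,d\mu$ defines a norm. Since $E\|g\|^p=E|g_1|^p\int|\theta|^p\,d\mu$, we may also assume that $(v,\|\cdot\|)$ is $p$-optimal. Take the chain from Lemma \ref{opt}. By (\ref{schur}) each $v^{(j)}$ is admissible. In the present case
\[\Theta=p\,E|g_1|^p\int|\theta|^{p-2}\,\theta\theta^\top\,d\mu(\theta),\]
and by Lemma \ref{opt} this matrix acts on each $N_j$ as a positive multiple of the identity. Put
\[\theta_j:=\Pi_j\theta/|\Pi_j\theta|\qquad\mbox{and}\qquad a_j:=\int|\theta|^{p-2}|\Pi_j\theta|^2\,d\mu(\theta).\]
It follows that the image $\mu_j$ of $a_j^{-1}|\theta|^{p-2}|\Pi_j\theta|^2\,d\mu(\theta)$ under $\theta\mapsto\theta_j$ is isotropic on $N_j$. Lemma \ref{block} and Proposition \ref{iso} provide a solution $z=\sum_jz_j$ with independent symmetric summands such that
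\[E\int|\theta|^{p-2}|\Pi_j\theta|^2\,|\ip{\theta_j}{z_j}|^p\,d\mu(\theta)\le C_pa_j.\]
Apply Khintchine's inequality, and then Jensen's inequality with the weights $|\Pi_j\theta|^2/|\theta|^2$. For each $\theta\ne0$ this gives
\[E|\ip\theta z|^p\le C_pE\Big(\sum_j|\Pi_j\theta|^2\ip{\theta_j}{z_j}^2\Big)^{p/2}\le C_p\sum_j|\theta|^{p-2}|\Pi_j\theta|^2\,E|\ip{\theta_j}{z_j}|^p.\]
Integrating, we obtain $E\|z\|^p\le C_p\sum_ja_j=C_p\int|\theta|^p\,d\mu$.

If $p<2$ we may assume by homogeneity that $\mu$ is a probability measure on the unit sphere. The claim then follows from $|t|^p\le1+t^2$ and the case $p=2$.
\end{proof}

For the converse we need two known results. The $K$-convexity constant $\kappa(B)$ of a Banach space $B$ is the supremum over $n$ of the norm of the projection
\[\ph(g)\mapsto\sum_{i=1}^ng_i\,E[g_i\ph(g)]\]
on the space of square integrable $B$-valued functions of $g\in\R^n$. It is at most $C_p$ for $L^p$ spaces with $1<p<\infty$, and it does not increase when one passes to a subspace, a quotient or the dual, see \cite[Chapter 2]{Pi89}.

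Secondly, let $X$ be a square integrable real random variable with a density, and let it be monotonically coupled with a standard normal variable $g_1$. Talagrand's inequality \cite{Ta96} states that $E(X-g_1)^2$ is at most twice the relative entropy of the two laws, i.e.\ at most $E[X^2]+\log(2\pi)-2h(X)$. Applied to $\sqrt{2\pi e}\,X$ it becomes
\begin{equation}\label{tal}
\sqrt{2\pi e}\ E[g_1X]\ge1+h(X).
\end{equation}

\begin{prop}\label{low}
Let $(v,\|\cdot\|)$ be $2$-optimal and let $\kappa$ be the $K$-convexity constant of the norm. Then $E\|g\|^2\le2\pi e\,\kappa^2E[\rho(Y^1)^2]$.
\end{prop}
\begin{proof}
Take the chain from Lemma \ref{opt}, and use an orthonormal basis whose first $|I_j|$ vectors span $V_{I_j}$ for each $j$. Then $\Theta$ is diagonal with entries $d_i:=\sum_{j:|I_j|\ge i}c_j>0$. Let $z=(z_1,\ldots,z_n)$ be a minimizer for $\rho(Y^1)$, and let $h_i$ be the conditional entropy of $z_i$ given $z_1,\ldots,z_{i-1}$.

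Since $\Gamma(I_j)=1$, the linear map from $(z_i)_{i\le|I_j|}$ to $(\ip{v_i}z)_{i\in I_j}$ preserves volume. By Lemma \ref{fm}, $\sum_{i\le|I_j|}h_i\ge0$ for all $j$. As $z$ is square integrable, all $h_i$ are therefore finite. Multiplying by $c_j$ and summing gives $\sum_id_ih_i\ge0$.

Couple $z$ with $g$ by the Knothe--Rosenblatt construction. That is, given $z_1,\ldots,z_{i-1}$, let $g_i$ be the increasing function of $z_i$ which is standard normal. Then $g$ is a standard Gaussian vector. Applying (\ref{tal}) conditionally,
\[\sqrt{2\pi e}\ E\ip{\Theta g}{z}\ge\sum_id_i(1+h_i)\ge\tr\Theta=E\ip\xi g=2E\|g\|^2.\]
On the other hand, $\Theta g=\sum_ig_iE[g_i\xi]$ and $\|\xi\|_*=2\|g\|$. Hence $E\|\Theta g\|_*^2\le4\kappa^2E\|g\|^2$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
After passing to an equivalent norm we may regard $B$ as a subspace of some $L^p(\nu)$. The moments of $D$ are comparable with each other by Lemma \ref{01}, and so are those of the norm of a Gaussian element.

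Let $G$ satisfy (\ref{gauss}) and let $J\subseteq\X$ be finite. We can write $\la_xG(x)=\ip{v_x}g$ for $x\in J$, where $v$ is admissible and $g$ is a standard Gaussian vector in $\R^{|J|}$ which depends linearly on $(G(x))_{x\in J}$. Define $U:\R^{|J|}\to B$ by $Uz:=\sum_iz_iE[g_iG]$. Then $\la_x(Uz)(x)=\ip{v_x}z$ for $x\in J$, and $Ug=E[G\mid g]$. Moreover, $\|Uz\|_B^p=\int|\ip\theta z|^p\,d\mu$, where $\mu$ is the image of $\nu$ under the vector of functions $(E[g_iG])_i$. By Proposition \ref{up},
\[E[D_J^p]\le C_pE\|Ug\|_B^p\le C_pE\|G\|_B^p.\]
By Lemma \ref{01} the same bound holds for $D$.

Conversely, assume $P[\Ev_B]>0$, so that $E[D^2]<\infty$. Enumerate $\X$ as $x_1,x_2,\ldots$ and equip $\R^n$ with the quotient norm
\[\|y\|:=\min\{\|f\|_B:\ \la_{x_i}f(x_i)=y_i\mbox{ for all }i\le n\}.\]
By uniform convexity the minimizer $f_y$ is unique and depends continuously on $y$. If $v$ is the standard basis then $\rho(Y^1)$ has the law of $D_{\{x_1,\ldots,x_n\}}$. Making this pair 2-optimal and applying Proposition \ref{low}, we get a matrix $A$ such that all principal minors of $AA^\top$ are at least 1 and $E\|Ag\|^2\le C_pE[D^2]$. Put
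\[G_n:=\sum_{i\le n}g_i\,E[g_if_{Ag}].\]
Then $(\la_{x_i}G_n(x_i))_{i\le n}=Ag$. So $G_n$ satisfies (\ref{gauss}) for all $I\subseteq\{x_1,\ldots,x_n\}$, and
\[E\|G_n\|_B^2\le\kappa(B)^2E\|Ag\|^2\le C_pE[D^2].\]
This settles the case of finite $\X$.

If $\X$ is infinite, realize all $G_n$ with one Gaussian sequence $(g_i)$. After a rotation of $(g_1,\ldots,g_n)$ in the definition of $G_n$, we may assume that $G_n(x_i)$ lies in the span of $g_1,\ldots,g_i$ for all $i\le n$. The space $L^2(P;B)$ is reflexive, so a subsequence of $(G_n)$ converges weakly to some $G$ with $E\|G\|_B^2\le C_pE[D^2]$. By Mazur's lemma $G$ is a norm limit of finite sums $\sum_ig_iu_i$ with $u_i\in B$, and hence centered Gaussian. For fixed $i$ the variables $G_n(x_i)$ stay in a finite dimensional space, so along the subsequence they converge to $G(x_i)$ in $L^2$. Thus the covariances converge, and $G$ satisfies (\ref{gauss}).
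\end{proof}

\begin{rem}\label{sharp}{\bf (The range of $p$ is optimal)}
(a) Let $\X=\T=\{2,3,\ldots\}$, $B=c_0$ and $\la_n=(\log n)^{3/4}$. Independent centered normal variables with variances $\la_n^{-2}$ form an element of $B$ which satisfies (\ref{gauss}). But the distances from 0 to the sets $\Y_n$ are a.s.\ unbounded by the Borel--Cantelli lemma. So (\ref{gauss}) is not sufficient for $p=\infty$.

(b) Let $S:\ell^1\to c_0$ be a bounded linear surjection. View the pairs $(a,Sa)$ as functions on two disjoint copies of $\N$. They form a function space $B$ isomorphic to $\ell^1$. Let $\X$ be the second copy and $\la_n=\sqrt n$. Then $P[\Ev_B]=1$, since the points of $\Y_n$ nearest to 0 tend to 0. Suppose that $G$ satisfies (\ref{gauss}). The standard deviations $\si_k$ of its $\ell^1$-coordinates are summable. Hence $G$ lives in the Hilbert space $\{a:\sum_ka_k^2/\si_k<\infty\}\subseteq\ell^1$, whose kernel is bounded on $\X$ by some $c$. By Theorem \ref{lp} this space meets $\I$. However, Hadamard's inequality gives $\Delta(t)\ge\sum_n\log_+(1/(ctn))$, which is not integrable. This contradicts Theorem \ref{hil}. So (\ref{gauss}) is not necessary for $p=1$.
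\end{rem}

\begin{problem}
Does Theorem \ref{lp} hold for all reflexive $B$ with $\kappa(B)<\infty$? Proposition \ref{low} holds in this generality. What is missing is a substitute for Proposition \ref{up}.
\end{problem}

We next turn to analytic functions. For these it is shown in \cite{Ze11} that $P[\Ev_{\rm an}]=1$ whenever $\X$ is locally finite.

\begin{theorem}\label{ana}{\rm\bf (Real analytic functions)}
Let $\T=\R$. Suppose that for every $m\in\N$ there is $\gamma_m\in[0,\infty)$ such that
\begin{equation}\label{vdm}
\la_I\prod_{x,y\in I,\ x<y}(y-x)\ \ge\ e^{-\gamma_m|I|^2}\qquad\mbox{for all finite }I\subseteq\X\cap[-m,m].
\end{equation}
Then $P[\Ev_{\rm an}]=1$. Otherwise $P[\Ev_{\rm an}]=0$.
\end{theorem}
\begin{proof}
Suppose that for some $m$ no $\gamma_m$ satisfies (\ref{vdm}). For each real analytic $f$ there is $a\in\N$ such that $|f^{(j)}|\le a^{j+1}j!$ on $[-m,m]$ for all $j\ge0$. Let $I=\{x_1,\ldots,x_k\}\subseteq\X\cap[-m,m]$. The divided differences of $f$ then satisfy $|f[x_1,\ldots,x_j]|\le a^j$. By Newton's formula, the linear map from these $k$ divided differences to the values on $I$ is triangular with determinant $\pm\prod_{x<y}(y-x)$. By Lemma \ref{fm}, the outer probability that $\I$ contains such an $f$ with a given $a$ is at most $(2a)^{k^2}\la_I\prod_{x<y}(y-x)$. The infimum of this bound over $I$ is 0. Taking the union over $a$ gives $P[\Ev_{\rm an}]=0$.

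Now assume (\ref{vdm}). We shall change variables in both coordinates and then apply Theorem \ref{hil}. Let $b\ge0$ be a universal constant to be chosen below. Every locally bounded function on $\R$ is dominated by an entire function $a_0+\sum_{j\ge1}(x/j)^{2k_j}$ with rapidly increasing $k_j$. So there are real analytic functions $\psi$ and $\omega>0$ such that for all $m\in\N$ and all $x$ with $|x|\ge m-2$,
\[\psi'(x)\ge e^{2\gamma_m+b}\qquad\mbox{and}\qquad\log\omega(x)\ge\gamma_m+b+|k(x)|,\]
where $k(x):=\lfloor2\psi(x)\rfloor$. Put $\la'_x:=\la_x\omega(x)$ and $d_{xy}:=|\psi(x)-\psi(y)|$. Sums over $x<y$ run over pairs in $I$.

First let $I\subseteq\X$ be a non-empty finite set such that $\psi(I)$ has diameter at most 1. Let $m\ge1$ be minimal with $I\subseteq[-m,m]$. Since $\psi'\ge1$, the diameter of $I$ is at most 1 as well. So $|x|\ge m-2$ on the convex hull of $I$, and $d_{xy}\ge e^{2\gamma_m+b}|x-y|$ on $I$. Writing $|I|^2=2\binom{|I|}2+|I|$ in (\ref{vdm}) we obtain
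\begin{equation}\label{cell}
\log\la'_I\ge\sum_{x<y}\Big(\log\frac1{d_{xy}}+b\Big)+\sum_{x\in I}\big(b+|k(x)|\big).
\end{equation}

Now let $I\subseteq\X$ be any finite set. Cut $\psi(I)$ at the points of a uniformly shifted copy of $\Z$, add the inequalities (\ref{cell}) for the pieces, and average over the shift. A pair $x<y$ stays together with probability $(1-d_{xy})_+$. Hence
\[\log\la'_I\ge\sum_{x<y}(1-d_{xy})_+\Big(\log\frac1{d_{xy}}+b\Big)+\sum_{x\in I}\big(b+|k(x)|\big).\]
Let $n_k:=|\{x\in I:k(x)=k\}|$ for $k\in\Z$. If $k(x)=k(y)$ then $d_{xy}\le1/2$. Consequently,
\begin{equation}\label{avg}
\log\la'_I\ge\sum_{x<y}(1-d_{xy})_+\log\frac1{d_{xy}}+\sum_k\Big(\frac b4\,n_k^2+|k|n_k\Big).
\end{equation}

Consider the kernel $K(s,t):=1/\cosh(s-t)$. Its Hilbert space $H$ consists of the functions $\ph$ with $\int|\hat\ph(\xi)|^2\cosh(\pi\xi/2)\,d\xi<\infty$, all of which are real analytic. Since $K(s,t)=2e^se^t/(e^{2s}+e^{2t})$, Cauchy's determinant formula gives
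\[\det K_{\psi(I)}=\prod_{x<y}\tanh^2d_{xy}.\]
For all $d>0$,
\[\log\coth d\le(1-d)_+\log(1/d)+10e^{-2d}.\]
Indeed, use $\coth d\le2/d$ if $d\le1$, and $\log\coth d\le2/(e^{2d}-1)$ if $d\ge1$. Furthermore,
\[\sum_{x<y}e^{-2d_{xy}}\le\sum_{k,l}n_kn_l\,e^{1-|k-l|}\le6\sum_kn_k^2.\]
With $b:=244$, inequality (\ref{avg}) therefore implies
\[\log\big((\la'_I)^2\det K_{\psi(I)}\big)\ge2\sum_k\big(n_k^2+|k|n_k\big).\]

Place the Poisson process $\Y_x/\omega(x)$, whose intensity is $\la_x'$, above the point $\psi(x)$. For this model and the space $H$,
\[\Delta(t)\le\sum_k\sup_{n\ge0}\Big(n\big(\log(1/t)-2|k|\big)-2n^2\Big)\le\frac18\sum_k\big(\log(1/t)-2|k|\big)_+^2.\]
The integral of the right hand side is $\frac14\sum_ke^{-2|k|}<\infty$. By Theorem \ref{hil} there is a.s.\ some $\ph\in H$ with $\ph(\psi(x))\in\Y_x/\omega(x)$ for all $x\in\X$. The function $\omega\cdot(\ph\circ\psi)$ is real analytic and belongs to $\I$.
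\end{proof}

\begin{ex}
Let $\X=\{1/j:j\in\N\}$ and $\la_{1/j}=(j!)^\alpha$. We claim that $P[\Ev_{\rm an}]=1$ if and only if $\alpha\ge1$. Note that $\prod_{i<j}(1/i-1/j)=j^{-(j-1)}$. For $I=\{1,1/2,\ldots,1/k\}$ the logarithm of the left hand side of (\ref{vdm}) is thus $\frac12(\alpha-1)k^2\log k+O(k^2)$. This excludes $\alpha<1$.

For $\alpha\ge1$ let $I$ be any set of $k$ points, and let $1/j\in I$. The product of $j!$ and the distances from $1/j$ to the larger points of $I$ is at least $j!\,j^{-(j-1)}\ge e^{-j}$. It is also at least $j!\,j^{-2k}$, which is at least 1 if $j\ge4k$. So it is always at least $e^{-4k}$, and (\ref{vdm}) holds with $\gamma_m=4$.
\end{ex}

Finally we consider finite smoothness. For $s>0$ we say that $f$ is of class $C^s$ if it has continuous derivatives up to order $\lfloor s\rfloor$ and, in case $s\notin\N$, those of the highest order are locally H\"older continuous with exponent $s-\lfloor s\rfloor$. Let
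\[K^s(x,y):=\int_{\R^d}e^{i\ip{\xi}{x-y}}\,(1+|\xi|^2)^{-s-d/2}\,d\xi\]
be the Mat\'ern kernel. Its Hilbert space is the Sobolev space $H^{s+d/2}(\R^d)$.

\begin{theorem}\label{smooth}{\rm\bf (Differentiable functions)}
Let $\T=\R^d$ and let $\X$ be bounded. With $\sup\emptyset:=0$, set
\[s_c:=\sup\Big\{s>0:\ \inf_{I\subseteq\X,\ 0<|I|<\infty}\big(\la_I^2\det K^s_I\big)^{1/|I|}>0\Big\}.\]
Then $P[\Ev_s]=1$ if $0<s<s_c$, and $P[\Ev_s]=0$ if $s>s_c$.
\end{theorem}
\begin{proof}
Let $s<s_c$. Choose $s<s_1<s_2$ such that the infimum above is positive for $s_2$. Then a centered Gaussian field $G$ whose covariance is a large multiple of $K^{s_2}$ satisfies (\ref{gauss}). By Kolmogorov's criterion it has a version which is of class $C^{s'}$ for all $s'<s_2$. Let $\chi$ be smooth, compactly supported and equal to 1 on $\X$. Then $\chi G$ is a Gaussian element of $W^{s_1,p}(\R^d)$ for every $p\in(1,\infty)$, and it still satisfies (\ref{gauss}). This space embeds in an $L^p$ space by means of derivatives and difference quotients. For $p>d/(s_1-s)$ it is a function space contained in $C^s$. So $P[\Ev_s]=1$ by Theorem \ref{lp}.

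Now let $s_c<s_1<s$. If $f\in\I$ is of class $C^s$ then $\chi f\in\I$ has $C^s$-norm at most some $a\in\N$. Expand $\chi f$ in a sufficiently smooth, compactly supported wavelet basis with levels $j\ge0$. Below, constants do not depend on $f$ or $I$. The coefficients of level $j$ are $O(a2^{-j(s+d/2)})$, and the series converges uniformly. The squared norm of $H^{s_1+d/2}$ is equivalent to the sum of the squared coefficients with weights $2^{2j(s_1+d/2)}$. For these facts see \cite{Me92}.

Given a non-empty finite $I\subseteq\X$, keep only those terms whose support meets $I$. There are $O(|I|)$ of them on each level. The resulting function agrees with $f$ on $I$ and has $H^{s_1+d/2}$-norm $O(a\sqrt{|I|})$. Hence $(f(x))_{x\in I}$ lies in a deterministic ellipsoid of volume at most $(Ca)^{|I|}(\det K_I^{s_1})^{1/2}$. By Lemma \ref{fm}, the outer probability that such an $f$ exists is at most
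\[(Ca)^{|I|}\big(\la_I^2\det K_I^{s_1}\big)^{1/2}.\]
Since $s_1>s_c$, the infimum over $I$ is 0. Taking the union over $a$ completes the proof.
\end{proof}

\begin{problem}
Theorem \ref{smooth} leaves the case $s=s_c$ undecided. Remark \ref{sharp} (a) suggests that determinants alone will not settle it, since for supremum norms rare large gaps matter. Is there a criterion of comparable generality to Theorem \ref{lp} which takes such gaps into account, and which determines $E[D]$ up to a universal factor for every norm?
\end{problem}

\end{document}
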